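\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\holim}{holim}
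\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Definable homotopy types are freely generated]{Definable homotopy types are freely generated, one scale at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be an o-minimal expansion of an ordered group. We determine the homotopy theory of its bounded definable sets. For closed sets, it is obtained from a point by freely adjoining finite homotopy colimits to the connected objects, once for each scale of intervals in $\cR$. In particular, it depends only on the ordered set of scales, and every closed bounded set is definably homotopy equivalent to one defined in the pure ordered group. Sets that are not closed contribute one more step exactly when $\cR$ is linear. The definable homotopy groups are always those of a finite complex, but Whitehead's theorem fails as soon as there are two scales.
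\end{abstract}

\maketitle

\section{Introduction}

Our subject is the homotopy theory of definable sets in an o-minimal expansion $\cR=\langle R,<,+,0,\dots\rangle$ of an ordered group. If $\cR$ expands a real closed field, this is the homotopy theory of finite complexes, by the triangulation theorem and the comparison theorems of Delfs--Knebusch \cite{dk} and Baro--Otero \cite{bo}. Without a field, triangulation fails, and earlier results concern particular invariants or particular sets. Berarducci--Fornasiero \cite{bf} proved that bounded cells are definably contractible, and that the cohomology of a closed bounded set is finitely generated and invariant under extensions. The fundamental group was treated in \cite{eep1} and \cite{dem}. Eleftheriou \cite{el} proved that bounded stars in an ordered vector space are definably contractible. Behind all these results lies one question.\\

\noindent\textbf{Question.} \emph{What are the bounded definable sets up to definable homotopy equivalence, and what are the definable homotopy classes of maps between them?}\\

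\noindent The question also arises over valued fields, where Hrushovski--Loeser \cite{hl} reduce the homotopy theory of varieties to that of the value group (see Remark \ref{hl}). We answer it for every $\cR$. Unbounded sets are not considered; in an ordered vector space, none of them is definably contractible \cite[Section 2.3]{el}.

Throughout, `definable' allows parameters. A \emph{map} between definable sets is continuous and definable, and `connected' means non-empty and definably connected. A \emph{homotopy of duration $q$} is a map $X\times[0,q]\to Y$, and $[X,Y]$ is the set of maps modulo homotopies of any duration. The \emph{size} of a bounded set is its diameter for the sup norm.\\

\noindent\textbf{Definition.} (Scales) For $a,b\ge0$, write $a\preceq b$ if some map $[0,b]\to[0,a]$ is onto. This is a total preorder. A \emph{scale} is the equivalence class of a positive element, and $\Sc(\cR)$ is the ordered set of scales.\\

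\noindent We do not distinguish a scale from its representatives. A real closed field has one scale. The scales of an ordered $\Q$-vector space are its archimedean classes.

The set $[X,Y]$ is the set of components of a Kan complex $\Map(X,Y)$, defined in Section \ref{homotopy}. Thus the bounded definable sets form an $\infty$-category $\cB$, whose equivalences are the definable homotopy equivalences. The closed bounded sets form a full subcategory $\cK=\cK(\cR)$. Full subcategories are understood up to equivalence of objects. We write $\Sing X=\Map(\pt,X)$; its homotopy groups are the \emph{definable homotopy groups} of $X$.

For a small $\infty$-category $\cC$, let $\Fin(\cC)$ be the closure of the representables under finite colimits, inside the presheaves of spaces on $\cC$. It is the result of freely adjoining finite colimits to $\cC$ \cite[5.3.6]{htt}. For a scale $T$, let $\cK_{\le T}\sub\cK$ consist of the sets of size $\preceq T$, and $\cC_{<T}\sub\cK$ of the connected sets of size $\prec T$. Our main work goes into the following statement.\\

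\noindent\textbf{Proposition 1.} \emph{For every scale $T$, the functor $X\mapsto\Map(-,X)$ is an equivalence}
$$\cK_{\le T}\longrightarrow\Fin(\cC_{<T}).$$

\noindent In concrete terms, every $X\in\cK_{\le T}$ is the colimit of a finite diagram of connected sets $K_i$ of smaller scale, and every such diagram occurs. If $Y$ is likewise the colimit of sets $L_j$, then
$$\Map(X,Y)\simeq\holim_i\hocolim_j\Map(K_i,L_j).$$

Since $\Sc(\cR)$ need not be well ordered, we must also show that this recursion ends. Let $\cK_\emptyset$ consist of the finite sets. If $\Gamma$ is a finite set of scales with maximum $T$, let $\cK_\Gamma$ be the closure of the connected sets in $\cK_{\Gamma\setminus\{T\}}$ under finite colimits in $\cK_{\le T}$. By an \emph{extension} of $\cR$ we mean an o-minimal expansion $\cR'$ of an elementary extension. It comes with a base change functor $X\mapsto X(R')$ and a monotone function $\Sc(\cR)\to\Sc(\cR')$.\\

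\noindent\textbf{Proposition 2.}
\begin{enumerate}
\item \emph{The categories $\cK_\Gamma$ are closed under taking connected components, they increase with $\Gamma$, and their union is $\cK$.}
\item \emph{Base change $\cK_{\le T}(\cR)\to\cK_{\le T}(\cR')$ preserves finite colimits.}
\item \emph{For $X\in\cK$, the space $\Sing X$ has the homotopy type of a finite complex, and $\Sing X\to\Sing X(R')$ is an equivalence for every extension $\cR'$.}
\end{enumerate}\smallskip

Call an object of an $\infty$-category connected if it is neither initial nor a coproduct of two non-initial objects. Define
$$\cS_0=\{\text{finite sets}\},\qquad\cS_{r+1}=\Fin(\text{connected objects of }\cS_r).$$
These categories do not involve $\cR$, and $\cS_1$ is the homotopy theory of finite complexes.\\

\noindent\textbf{Theorem A.} \emph{$\cK$ is the directed union of its full subcategories $\cK_\Gamma$, and $\cK_\Gamma\simeq\cS_{|\Gamma|}$. In particular, if $\cR$ has $r$ scales, then $\cK\simeq\cS_r$.}

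\begin{proof}
The construction $\Fin$ preserves full inclusions. So, by Proposition 1, $\cK_\Gamma$ is obtained by applying $\Fin$ to the connected sets in $\cK_{\Gamma\setminus\{T\}}$. By Proposition 2(1), these are its connected objects. Now use induction and Proposition 2(1).
\end{proof}

Our second theorem takes the place of the triangulation and comparison theorems.\\

\noindent\textbf{Theorem B.} \emph{Let $\cR'$ be an extension of $\cR$. If $\Sc(\cR)\to\Sc(\cR')$ is injective, then $\cK(\cR)\to\cK(\cR')$ is fully faithful. If it is bijective, this functor is an equivalence. Consequently, $\cK(\cR)$ depends only on the ordered set $\Sc(\cR)$, and every closed bounded definable set is definably homotopy equivalent to one definable in $\langle R,<,+\rangle$.}

\begin{proof}
Suppose that distinct scales stay distinct. Base change preserves connectedness. By Proposition 2(2) and induction, it gives a functor $\cK_\Gamma(\cR)\to\cK_\Gamma(\cR')$ that preserves finite colimits and is an equivalence on the free generators. Hence that functor is an equivalence, and Proposition 2(1) gives the first two assertions.

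For the last one, let $\cR_0$ be the ordered $\Q$-vector space spanned by one positive element from each scale of $\cR$. Its isomorphism type depends only on $\Sc(\cR)$, and $\cR$ is an extension of $\cR_0$ with the same scales.
\end{proof}

The stars of \cite{el} are usually not closed. Such sets are covered by the next theorem, proved in Section \ref{nonclosed}. Here $\cR$ is \emph{linear} if no interval, with its order, carries a definable real closed field.\\

\noindent\textbf{Theorem C.} \emph{If $\cR$ is not linear, every bounded definable set is definably homotopy equivalent to a closed bounded one. If $\cR$ is linear, then $\cB$ is a directed union of full subcategories $\cB_\Gamma\simeq\cS_{|\Gamma|+1}$, indexed by the finite sets of scales. In both cases, Proposition 2(3) holds for all $X\in\cB$.}\\

\noindent For instance, over the real vector space, the closed bounded semi-linear sets give $\cS_1$, whereas the bounded ones give $\cS_2$.\\

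\noindent\textbf{Corollary.}
\begin{enumerate}
\item \emph{The definable homotopy groups of a bounded set are those of a finite complex, and they are invariant under all extensions.}
\item \emph{A map $X\to Y$ in $\cK_{\le T}$ is a definable homotopy equivalence if and only if $\Map(K,X)\to\Map(K,Y)$ is a weak equivalence for all $K\in\cC_{<T}$.}
\item \emph{Whitehead's theorem holds in $\cK$ if and only if $\cR$ has exactly one scale. Otherwise, there are infinitely many definable homotopy types of closed bounded connected sets whose definable homotopy groups all vanish.}
\end{enumerate}

\begin{proof}
Item (1) is part of Theorem C. Item (2), and (3) for one scale, follow from Proposition 1. The rest is Example \ref{discs}.
\end{proof}

\noindent\emph{The main idea of the proof of Proposition 1.} We use covers whose Lebesgue number has scale $T$. Maps can be glued along such a cover, because every homotopy can be compressed to fit in the overlaps. On the other hand, a connected set of smaller scale is always mapped into a single member of the cover. Hence the cover gives a colimit both in $\cK_{\le T}$ and among presheaves. We then take any set apart by alternating these covers with retractions onto smaller subsets.

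The retractions play the role of the canonical retractions of \cite{el}, although they are constructed differently. The formal pattern of the argument is that of Elmendorf's theorem \cite{elm}, with small connected sets in place of orbits. The obstruction in Example \ref{discs} is akin to Valette's vanishing homology \cite{val}.\\

\noindent\emph{Structure of the paper.} Section \ref{prelim} sets up scales, polytopes and mapping spaces. Section \ref{retr} takes definable sets apart, and Section \ref{wide} computes mapping spaces from covers. Section \ref{proofs} completes the proofs. The Appendix contains the structure theorem for definable sets that we use.

\section{Preliminaries}\label{prelim}

We write $|x|$ for the sup norm and $B(x,r)$ for the closed ball. For a finite family $\{X_i\}$, we put $X_I=\bigcap_{i\in I}X_i$, where $I$ is always non-empty. We freely use cell decomposition, definable choice, curve selection and the basic properties of closed bounded sets \cite[Chapters 3 and 6]{vdd}. For the carrier lemma, the nerve theorem and Quillen's fibre theorem, see \cite[Section 10]{bj}. We need three further results.

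\begin{fact}\label{known}
\begin{enumerate}
\item \textup{(\cite{lp}, \cite[Theorem 1.2]{ps}; see \cite[Section 1]{eep2})} If $\cR$ is linear, it is elementarily equivalent to a reduct of an ordered vector space over an ordered division ring, with the same addition and order.
\item \textup{(\cite[Lemma 2.3]{ps})} In an o-minimal structure, every definable subset of $[a,b]^n$ is definable with parameters from $[a,b]$.
\item \textup{(\cite[Corollary 4.3]{bo})} In an o-minimal expansion of a real closed field, the definable homotopy groups of the realization of a finite simplicial complex are its classical homotopy groups.
\end{enumerate}
\end{fact}

\subsection{Scales and wide covers}

An \emph{ideal} is a set $O\sub R$ containing $0$, such that $b\in O$ and $|a|\preceq|b|$ imply $a\in O$. Since $2a\preceq a$ for $a\ge0$, ideals are convex subgroups. We call $O$ \emph{admissible} if $O\ne R$, and either $O\ne\{0\}$ or $\cR$ is linear.

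\begin{lemma}\label{small}
Let $O\ne R$ be an ideal.
\begin{enumerate}
\item Every definable subset of $O$ is contained in $[-s,s]$ for some $s\in O$.
\item Let $W$ have size in $O$, and let $f:W\to R$ be a bounded definable function. Then every interval in $f(W)$ has length in $O$. So, if $W$ is connected and $f$ is continuous, $f(W)$ has size in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be the supremum of the absolute values. If $s\notin O$, then $s/2$ is a smaller upper bound.

(2) Take a definable section of $f$ over the interval. Cut the interval into finitely many pieces, on each of which some coordinate of the section is continuous and strictly monotone. The closure of each piece is then definably homeomorphic to a closed interval of length in $O$.
\end{proof}

Suppose that an interval $F$ carries a definable real closed field. Its closed bounded subintervals of positive length are definably homeomorphic to each other, so their lengths form the least scale. We call this scale \emph{short}. An interval of short length is definably homeomorphic to a subinterval of $F$: cut it into pieces as in the last proof, and place their images side by side. Hence the triangulation theorem over $F$ applies to sets of short size. If a scale $T$ is not short, the ideal $\{a:|a|\prec T\}$ is admissible.

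\begin{defn}
A finite cover of $X$ by definable subsets $X_i$ has \emph{Lebesgue number} $\delta>0$ if each set $X\cap B(x,\delta)$, $x\in X$, lies in some $X_i$. The cover is \emph{$O$-wide} if we can take $\delta\notin O$, and \emph{$T$-wide} if we can take $\delta\succeq T$. It is \emph{closed} if every $X_i$ is closed in $X$.
\end{defn}

If each member of an $O$-wide cover is replaced by an $O$-wide cover of that member, the result is again $O$-wide.

\subsection{Polytopes}

A definable additive function on an interval need not extend definably to $R$. We therefore define polytopes intrinsically. A map on a set closed under midpoints is \emph{affine} if it preserves midpoints.

\begin{defn}
A \emph{polytope} is the last term of a finite sequence $B_0\supseteq B_1\supseteq\cdots$, where $B_0$ is a closed bounded box and $B_j=\{x\in B_{j-1}:\ell_j(x)\ge0\}$ for an affine map $\ell_j:B_{j-1}\to R$.
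\end{defn}

Polytopes are closed, bounded and closed under midpoints. Finite intersections and products of polytopes are polytopes. By induction on $j$, a polytope $P$ also satisfies:
\begin{equation}\label{conical}
\text{if $y\in P$, then $2z-y\in P$ for all $z\in P$ close enough to $y$.}
\end{equation}
Over the reals, the next lemma is classical; compare \cite{ww}.

\begin{lemma}\label{section}
Let $L:P\to R^m$ be an affine map on a polytope.
\begin{enumerate}
\item For every map $\phi:P\to R$, the function $c\mapsto\min\phi(L^{-1}(c))$ is continuous on $L(P)$.
\item The lexicographically least point of $L^{-1}(c)$ depends continuously on $c\in L(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $L:P\to L(P)$ is open. Otherwise, there are $x\in P$, $e>0$ and a definable curve $c(\tau)\to L(x)$ in $L(P)$ whose fibres stay at distance at least $e$ from $x$. Definably choose $y(\tau)\in L^{-1}(c(\tau))$ nearest to $x$, and let $y$ be its limit. Then $L(y)=L(x)$ and $|y-x|\ge e$. By \eqref{conical}, the point $z(\tau)=(x+2y(\tau)-y)/2$ eventually lies in $P$. We have $L(z(\tau))=c(\tau)$ and $|z(\tau)-x|\to|y-x|/2$, contrary to the choice of $y(\tau)$.

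The function in (1) is upper semicontinuous because $L$ is open, and lower semicontinuous because the sets $L(\{\phi\le a\})$ are closed. For (2), apply (1) to $L$ and $x_1$, then to $(L,x_1)$ and $x_2$, and so on.
\end{proof}

Lemma \ref{rho}, whose proof uses only what precedes, shows that non-empty polytopes are contractible. We already use that they are connected.

\begin{lemma}\label{uniform}
Let $O$ be an ideal, $f:P\to R^m$ a map on a polytope, and $0<\delta\notin O$. There is $0<\delta'\notin O$ such that $|x-y|\le\delta'$ implies $|f(x)-f(y)|\le\delta$.
\end{lemma}

\begin{proof}
The set of $\delta'\ge0$ for which the implication holds is definable. It has a positive element, by uniform continuity. It contains every non-negative $r\in O$, by Lemma \ref{small}(2) for $P\cap B(x,r)$. By Lemma \ref{small}(1), it cannot be contained in $O$.
\end{proof}

\begin{lemma}\label{nerve}
A finite cover of a non-empty polytope by polytopes has contractible nerve.
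\end{lemma}

\begin{proof}
Fix polytopes $P_i$, each given by sequences $B_{ij}$, $\ell_{ij}$ starting from one large box. For a polytope $P\sub\bigcup P_i$, let $\Pi(P)$ be the poset of non-empty polytopes contained in some $P\cap P_i$. By the nerve theorem, $\Pi(P)$ is equivalent to the nerve of $\{P\cap P_i\}$. We prove that it is contractible for $P\ne\emptyset$, by induction on the number of pairs $(i,j)$ such that $\ell_{ij}$ takes both positive and negative values on $P\cap B_{i,j-1}$.

If $P\sub P_i$ for some $i$, then $\Pi(P)$ has a greatest element. Otherwise, for each $i$, take the least $j$ with $P\not\sub B_{ij}$. Then $\ell_i=\ell_{ij}$ is defined on $P$ and negative at some $y_i\in P$. If every $\ell_i$ were non-positive on $P$, all of them would be negative at an iterated midpoint of the $y_i$, and that point would not be covered. So some $\ell_i$ takes both signs.

For $Q\sub P$, let $Q^+,Q^-,Q^0$ be its parts where $\ell_i\ge0$, $\ell_i\le0$, $\ell_i=0$. The polytopes $P^+,P^-,P^0$ are non-empty, and the inductive hypothesis applies to them. Thus $\Pi(P^+)\cup\Pi(P^-)$ is contractible. Its part below $Q\in\Pi(P)$ is $\Pi(Q^+)\cup\Pi(Q^-)$. This too is contractible: each of $\Pi(Q^\pm)$, $\Pi(Q^0)$ is empty or has a greatest element, and $Q^0\ne\emptyset$ if both $Q^\pm$ are non-empty. Quillen's fibre theorem finishes the proof.
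\end{proof}

\subsection{Flat sets}

\begin{defn}
Let $P$ be a polytope, $s\ge0$, and $L_1,\dots,L_N:P\to R$ affine maps, called \emph{walls}. Two points $x,y\in P$ are in the same \emph{$s$-class} if, for each $i$, the values $L_i(x)$ and $L_i(y)$ are equal, or both $>s$, or both $<-s$. A set $X$ is \emph{$s$-flat on $P$} if, for some choice of walls, $X\cap P$ is a union of $s$-classes.
\end{defn}

Flatness persists when we increase $s$, add walls or shrink $P$. The following is a form of the structure theorems of \cite{lp,ed,pet,el-loc}. Since we need it for arbitrary admissible ideals, we prove it in the Appendix.

\begin{fact}\label{flat}
Let $O$ be admissible, $X$ definable and $P$ a polytope. There are $s\in O$ and an $O$-wide cover of $P$ by polytopes, on each of which $X$ is $s$-flat.
\end{fact}

\begin{lemma}\label{family}
Let $O$ be admissible, $B$ a closed box of size in $O$, $P$ a polytope, and $X\sub B\times P$ definable. There are $s\in O$ and an $O$-wide cover of $P$ by polytopes with walls, on each of which the fibre $X_z\sub B$ depends only on the $s$-class of $z$.
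\end{lemma}

\begin{proof}
Let $\{Q_j\}$ and $s$ be given by Fact \ref{flat} for $B\times P$. The sets $P_j=\{z:B\times\{z\}\sub Q_j\}$ form an $O$-wide cover of $P$. They are polytopes, since it is enough to test the vertices of $B$. On $B\times P_j$, every wall has the form $L(w,z)=L(w_0,z)+L'(w)$, where $w_0\in B$ is fixed and $L'(w_0)=0$. By Lemma \ref{small}, all $|L'|$ are bounded by some $s'\in O$. Use $s+s'$ and the walls $L(w_0,-)$.
\end{proof}

\begin{lemma}\label{refine}
If $O$ is admissible, every $O$-wide cover $\{D_i\}$ of a polytope $P$ is refined by a finite cover by polytopes.
\end{lemma}

\begin{proof}
Let $\delta\notin O$ be a Lebesgue number. The sets $D_i'=\{z\in P:P\cap B(z,\delta)\sub D_i\}$ cover $P$. By Fact \ref{flat}, it suffices to treat a subpolytope on which they are all $s$-flat for the same walls, with $s\in O$. Partition it according to which of $L>s$, $|L|\le s$, $L<-s$ holds for each wall $L$. Let $E$ be a non-empty part, and $Q\supseteq E$ the polytope given by the corresponding weak inequalities. Pick $z\in E$ and $i$ with $z\in D_i'$. We show that $Q\sub D_i$.

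Let $q$ be the tuple of walls for which the condition $|L|\le s$ was chosen, restricted to $Q$, and let $Z=q^{-1}(q(z))$. Then $Z\cap E\sub D_i'$. Moreover, $Z\cap E$ is dense in $Z$: for $p\in Z$, the path $\rho_t(z)$ given by Lemma \ref{rho} in $Z$ lies in $E$ for $t>0$. Now let $y\in Q$. The function $c\mapsto\dist(y,q^{-1}(c))$ is continuous on $q(Q)$, by Lemma \ref{section}, and vanishes at $q(y)$. By Lemma \ref{small}(2), $\dist(y,Z)\in O$. So $y$ is within $\delta$ of a point of $D_i'$, and $y\in D_i$.
\end{proof}

\subsection{Homotopy}\label{homotopy}

For $a>0$, let $\Delta^n_a=\{x\in R_{\ge0}^{n+1}:\sum x_i=a\}$. For a finite non-empty $\Sigma\sub R_{>0}$, let $\Delta^n_\Sigma=\prod_{a\in\Sigma}\Delta^n_a$. These sets are cosimplicial in $n$.

\begin{defn}
The $n$-simplices of $\Map_\Sigma(X,Y)$ are the maps $X\times\Delta^n_\Sigma\to Y$. We write $\Map_T$ for $\Map_{\{T\}}$. We let $\Map(X,Y)$ be the direct limit of the $\Map_\Sigma(X,Y)$, along the projections $\Delta_{\Sigma'}\to\Delta_\Sigma$ for $\Sigma\sub\Sigma'$.
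\end{defn}

These are Kan complexes, because $\Delta^n_\Sigma$ retracts onto its $k$-th horn: put $\mu=\min_{i\ne k}\max_ax_{a,i}$, and move the amount $\min(x_{a,i},\mu)$ from $x_{a,i}$ to $x_{a,k}$, for all $a$ and $i\ne k$. Composition is fibrewise over $\Delta^n_\Sigma$, and $\pi_0\Map(X,Y)=[X,Y]$. We regard the resulting simplicial category as an $\infty$-category. Colimits in it are detected by homotopy limits of mapping spaces \cite[4.2.4.1]{htt}.

If $q\preceq T$, some map $[0,T]\to[0,q]$ sends $0$ to $0$ and $T$ to $q$. So a homotopy of duration $\preceq T$ gives an edge of $\Map_T$.

For a finite simplicial complex $N$ with ordered vertices, let $|N|_T$ be the corresponding union of faces of a simplex $\Delta_T$. Partial sums identify $\Delta^n_T$ with $\{0\le t_1\le\dots\le t_n\le T\}$, so products of simplices have their usual shuffle triangulation. Hence
\begin{equation}\label{exp}
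\Map_T(X,Y)^N=\Map_T(X\times|N|_T,Y).
\end{equation}

Finally, we need a substitute for division by a sum. For $w\in R^m_{\ge0}$, put
$$\nu_T(w)_i=\min(w_1+\dots+w_i,T)-\min(w_1+\dots+w_{i-1},T).$$
Then $0\le\nu_T(w)_i\le w_i$, and the coordinates of $\nu_T(w)$ add up to $\min(\sum w_i,T)$.

\section{Retractions and cellular sets}\label{retr}

The next lemma replaces the straight-line contraction towards a point.

\begin{lemma}\label{rho}
Let $P$ be a polytope, $p\in P$, and $L_1,\dots,L_N:P\to R$ affine. There is a map $(x,t)\mapsto\rho_t(x)$ from $P\times[0,\infty)$ to $P$ such that:
\begin{enumerate}
\item $\rho_0$ is constant with value $p$, and $\rho_t$ is the identity for $t\ge b$, for some $b\preceq\mathrm{size}(P)$;
\item $\min(L_i(x),L_i(p)+t)\le L_i(\rho_t(x))\le\max(L_i(x),L_i(p)-t)$ for all $i$;
\item $|\rho_t(x)-p|\le|x-p|$, and $\max_x|\rho_t(x)-p|\preceq t$.
\end{enumerate}
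\end{lemma}

\begin{proof}
Include the coordinate functions among the $L_i$, and subtract constants so that $L_i(p)=0$. Let $b=\max_{i,x}|L_i(x)|$. Consider the polytope of all $(r,y,u,v)$ with
$$y\in P,\qquad|y-p|\le r\le b,\qquad-b\le u_i\le L_i(y)\le v_i\le b,$$
and its projection to $(u,v)$. Given $(x,t)$, put $u_i=\min(L_i(x),t)$ and $v_i=\max(L_i(x),-t)$. The fibre over $(u,v)$ contains a point with $y=x$. Let $\rho_t(x)$ be the $y$-component of its lexicographically least point. This is continuous by Lemma \ref{section}, and satisfies (2).

For $t=0$, the fibre contains a point with $r=0$, so $\rho_0(x)=p$. For $t\ge b$, we have $u=v$, so $\rho_t(x)=x$. In particular, $P$ is connected, and Lemma \ref{small}(2) gives $b\preceq\mathrm{size}(P)$. The first part of (3) is (2) for the coordinates. The second is Lemma \ref{small}(2) for the path $t'\mapsto\rho_{t'}(x)$, $t'\in[0,t]$, where $x$ attains the maximum.
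\end{proof}

\begin{defn}\label{cellular}
The \emph{cellular} sets form the smallest class of closed bounded definable sets that contains the empty set and the singletons, and contains $X$ whenever one of the following holds, where $T$ is the size of $X$:
\begin{enumerate}
\item[(a)] $X$ is homotopy equivalent to a cellular set of size $\preceq T$;
\item[(b)] $T>0$, and $X$ has a $T$-wide closed cover with every $X_I$ cellular.
\end{enumerate}
\end{defn}

\begin{prop}\label{allcell}
Every closed bounded definable set $X\sub R^n$ is cellular.
\end{prop}

\begin{proof}
Suppose first that $X$ has short size. By triangulation, it is homotopy equivalent to the realization over the field $F$ of a finite simplicial complex, say with $m$ vertices. Cover this realization by the sets $\{x_v\ge1/(2m)\}$, in barycentric coordinates. Their relative interiors cover it, so there is a positive Lebesgue number. The cover is wide because the short scale is the least one. Each non-empty intersection is star-shaped about a barycentre, hence contractible. So $X$ is cellular.

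In general, call a polytope $P\sub R^n$ \emph{good} if $X\cap P$ is cellular, and let
$$O=\{a\in R:\text{every polytope of size $\preceq|a|$ is good}\}.$$
This is an ideal, and it contains the short scale if there is one. We want $O=R$. Suppose not, so that $O$ is admissible.\medskip

\noindent\textbf{Claim.} If $X$ is $s$-flat on $P$ for some $s\in O$, then $P$ is good.

\begin{proof}[Proof of Claim]
We use induction on the number of walls $L_i$, and may assume $X\cap P\ne\emptyset$. If there are no walls, then $X\cap P=P$ is contractible. Otherwise, let $d$ be the minimum of $\max_i|L_i|$ on $P$, attained at $p$. If $O\ne\{0\}$, take $s>0$. By Lemma \ref{rho}(2), $\rho_t$ preserves every $s$-class, and hence $X\cap P$, when $t>s+d$.\smallskip

\noindent\textbf{Case I.} $s+d=0$. Then $p$ is in the closure of $X\cap P$. As $X$ is closed, $p\in X$, and $\rho$ contracts $X\cap P$.\smallskip

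\noindent\textbf{Case II.} $s+d>0$. Put $t=2(s+d)$, $r=\max_x|\rho_t(x)-p|$ and $P'=P\cap B(p,r)$. By Lemma \ref{rho}(3), $P'$ has size $\preceq s+d$, and $\rho_t$ is a homotopy inverse to the inclusion $X\cap P'\sub X\cap P$. So it suffices to see that $P'$ is good. If $d\in O$, this holds by the definition of $O$. If $d\notin O$, then $d/2>s$ and $P'$ has size $\preceq d$. At each point of $P'$, some $|L_i|$ is at least $d$. By Lemma \ref{uniform}, the polytopes $P'\cap\{\pm L_i\ge d/2\}$ form a $d$-wide cover of $P'$. On every intersection of its members, at least one wall can be omitted. We conclude by induction and rule (b).
\end{proof}

Apply Fact \ref{flat} to a box containing $X$. We get a cover $\{P_i\}$ with a Lebesgue number $\delta\notin O$. Let $P$ be any polytope of size $\preceq\delta$. By the Claim, all $P\cap P_I$ are good, so $P$ is good by rule (b). Hence $\delta\in O$, a contradiction.
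\end{proof}

\section{Wide covers and mapping spaces}\label{wide}

In this section, definable sets are bounded but need not be closed. We begin with maps out of a cover, adapting an argument of Segal \cite{seg}.

\begin{lemma}\label{descent}
Let $X_1,\dots,X_m$ be a $T$-wide closed cover of $X$. For every $Y$, restriction is an equivalence $\Map_T(X,Y)\to\holim_I\Map_T(X_I,Y)$.
\end{lemma}

\begin{proof}
Let $\widetilde X=\{(x,t)\in X\times\Delta^{m-1}_T:x\in X_i\text{ whenever }t_i>0\}$. It is the union of its closed subsets $X_I\times\Delta^I_T$, where $\Delta^I$ is the face with vertex set $I$. The homotopy limit is the end $\int_I\Map_T(X_I,Y)^{\Delta^I}$, which equals $\Map_T(\widetilde X,Y)$ by \eqref{exp}.

Take a Lebesgue number $\delta\succeq T$ and a map $\phi:[0,\delta]\to[0,T]$ with $\phi(0)=0$ and $\phi(\delta)=T$. Put
$$w_i(x)=\phi\big(\min(\delta,\dist(x,X\setminus X_i))\big),\qquad\kappa(x)=\nu_T(w(x)).$$
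Some $w_i(x)$ equals $T$, so $x\mapsto(x,\kappa(x))$ is a section of $\widetilde X\to X$. With minima taken coordinatewise,
$$(x,t)\longmapsto\big(x,\ \nu_T(\min(t,2T-r)+\min(\kappa(x),r))\big),\qquad r\in[0,2T],$$
deforms $\widetilde X$ onto this section. Since $2T\preceq T$, the lemma follows.
\end{proof}

To use this for $\Map$, we must compress homotopies of arbitrary duration.

\begin{lemma}\label{duration}
If $X$ and $Y$ have size $\preceq T$, then $\Map_T(X,Y)\to\Map(X,Y)$ is an equivalence.
\end{lemma}

\begin{proof}
Write $\Phi(Z)=\Map_T(X\times Z,Y)$. If $T\in\Sigma$, then $\Map_\Sigma(X,Y)$ is the diagonal of the bisimplicial set $m\mapsto\Phi(\Delta^m_{\Sigma\setminus\{T\}})$. It therefore suffices to show that $\iota:\Phi(\pt)\to\Phi(P)$ is an equivalence for every non-empty polytope $P$. If $P$ has size $\preceq T$, this follows from Lemma \ref{rho}. Otherwise, $O=\{a:|a|\preceq T\}$ is admissible.

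Let $N$ be a finite complex and $g:N\to\Phi(P)$ a simplicial map. We claim that $g$ factors through $\iota$ up to homotopy. View $g$ as a map $f:X\times|N|_T\times P\to Y$, and apply Lemma \ref{family} to its graph. We may assume $s\ge T$. Refine the resulting cover of $P$ by imposing, for each wall $L$, one of the conditions
$$L\ge2s,\qquad|L|\le3s,\qquad L\le-2s.$$
By Lemma \ref{uniform}, we obtain a $T$-wide cover by polytopes $P_i$. Let $q_i$ be the tuple of walls on $P_i$ for which the middle condition was imposed. For $z\in P_i$, the map $f(-,z)$ depends only on $q_i(z)$.

Let $q_I=(q_i)_{i\in I}$ and $Z_I=q_I(P_I)$. By Lemma \ref{section}, $q_I:P_I\to Z_I$ has a continuous section. So, over $P_I$, the map $f$ factors continuously through $Z_I$, compatibly with the projections $Z_I\to Z_J$ for $J\sub I$. Suppose $P_I\ne\emptyset$. Then $Z_I$ is connected of size $\preceq T$, and by Lemma \ref{small}(2) the image of the section has size $\preceq T$. Thus $Z_I$ is a retract of a polytope of size $\preceq T$, and $\Phi(\pt)\to\Phi(Z_I)$ is an equivalence.

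Let $M$ be the nerve of $\{P_i\}$, which is contractible by Lemma \ref{nerve}. The composite $N\to\Phi(P)\to\holim_I\Phi(P_I)$ factors through
$$\holim_I\Phi(Z_I)\simeq\Phi(\pt)^M\simeq\Phi(\pt).$$
By Lemma \ref{descent}, this proves the claim.

Evaluation at a point of $P$ is a left inverse $e$ of $\iota$. By the claim and simplicial approximation, $\iota eg\simeq g$ for every map $g$ from a finite complex. So $e$ is injective on components and on all homotopy groups. Hence $\iota$ is an equivalence.
\end{proof}

We turn to maps into a cover.

\begin{lemma}\label{excision}
Let $X$ have size $\preceq T$, and let $\{X_i\}$ be a $T$-wide closed cover of $X$. If $K$ is connected of size $\prec T$, then $\hocolim_I\Map(K,X_I)\to\Map(K,X)$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{duration}, we must show that the inclusion
$$A'=\textstyle\bigcup_i\Map_T(K,X_i)\ \sub\ A=\Map_T(K,X)$$
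is a weak equivalence. Consider a simplicial map $(N,N_0)\to(A,A')$ from a pair of finite complexes, given by $f:K\times|N|_T\to X$. By simplicial approximation, it is enough to deform its realization into $A'$ through maps of pairs.

For each simplex $\sigma$ of $N$, we find a finite cover $\cU_\sigma$ of $|\sigma|_T$ such that:
\begin{itemize}
\item for each $Q\in\cU_\sigma$, the set $f(K\times Q)$ lies in some $X_i$;
\item the nerve of $\cU_\sigma$ and all non-empty intersections of its members are contractible;
\item if $\sigma\sub\tau$, each member of $\cU_\sigma$ lies in a member of $\cU_\tau$.
\end{itemize}

\noindent\textbf{Case I.} $T$ is not short. Let $\delta\succeq T$ be a Lebesgue number of $\{X_i\}$, and fix $k\in K$. By Lemma \ref{small}(2), every $f(K\times\{z\})$ has size less than $\delta/2$. By Lemma \ref{uniform} for $f(k,-)$ and $\delta/2$, the sets $\{z:f(K\times\{z\})\sub X_i\}$ give a $T$-wide cover of each $|\tau|_T$. Refine it by polytopes, using Lemma \ref{refine}. Let $\cU_\sigma$ be the common refinement of the traces on $|\sigma|_T$ of these covers, for $\tau\supseteq\sigma$. Lemmas \ref{nerve} and \ref{rho} give the second property.\smallskip

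\noindent\textbf{Case II.} $T$ is short. Then $K$ is a point. Triangulate $|N|_T$ over $F$, compatibly with the sets $|\sigma|_T$ and the closed sets $f^{-1}(X_i)$. Let $\cU_\sigma$ consist of the closed simplices in $|\sigma|_T$. Its nerve is equivalent to the complex triangulating $|\sigma|_T$, which is contractible by Fact \ref{known}(3).\smallskip

Now put $C(\sigma)=\Map_T(\pt,|\sigma|_T)$ and $C'(\sigma)=\bigcup_{Q\in\cU_\sigma}\Map_T(\pt,Q)$. Both increase with $\sigma$, and both are weakly contractible, the second by the nerve theorem. The tautological map $N\to\Map_T(\pt,|N|_T)$ is carried by $C$. By the carrier lemma, its realization is homotopic, by a homotopy carried by $C$, to a map carried by $C'$. Compose with the map to $A$ induced by $f$. It sends every $C'(\sigma)$ into $A'$, and also $C(\sigma)$ for $\sigma\in N_0$. This is the required deformation.
\end{proof}

Lastly, we build double mapping cylinders without taking quotients.

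\begin{lemma}\label{cylinder}
Let $f:Z\to X$ and $g:Z\to Y$ be maps between sets of size $\preceq T$. There is a set $W$ of size $\preceq T$, with a $T$-wide closed cover $\{W^-,W^+\}$, such that $W^-\leftarrow W^-\cap W^+\to W^+$ is equivalent to $X\leftarrow Z\to Y$. If $X,Y,Z$ are closed, so is $W$.
\end{lemma}

\begin{proof}
After translations, the three sets lie in balls $B(0,b/2)$, with $b$ of scale $T$. Let $c_t$ truncate every coordinate to $[-t,t]$. Let $W$ be the union of
$$\big\{(c_{b-|t|}(z),\ c_{b-t}(f(z)),\ c_{b+t}(g(z)),\ t):z\in Z,\ |t|\le b\big\}$$
with $\{0\}\times X\times\{0\}\times\{-b\}$ and $\{0\}\times\{0\}\times Y\times\{b\}$. Let $W^-$ and $W^+$ be its parts where $t\le b/2$ and $t\ge-b/2$. Their intersection is homeomorphic to $Z\times[-b/2,b/2]$. The maps
$$(z,x,y,t)\mapsto(c_{b+t'}(z),x,c_{b+t'}(y),t'),\qquad t'=\min(t,r),\quad r\in[-b,b/2],$$
retract $W^-$ onto the copy of $X$, and the retraction induces $f$ on the intersection. The case of $W^+$ is symmetric.
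\end{proof}

\section{The proofs of Propositions 1 and 2, and of Theorem C}\label{proofs}

\subsection{Closed sets}

\begin{proof}[Proof of Proposition 1]
Let $hX$ be the presheaf $\Map(-,X)$ on $\cC_{<T}$. Suppose that $X$ has size $\preceq T$ and that $\{X_i\}$ is a $T$-wide closed cover. By Lemmas \ref{descent} and \ref{duration}, $X$ is the colimit of the $X_I$ in $\cK_{\le T}$. By Lemma \ref{excision}, $h$ preserves this colimit.

Call $X$ \emph{regular} if $hX\in\Fin(\cC_{<T})$ and $\Map(X,Y)\to\Map(hX,hY)$ is an equivalence for all $Y\in\cK_{\le T}$. The objects of $\cC_{<T}$ are regular, by Yoneda's lemma. Every set is the coproduct of its components, and $h$ preserves this coproduct. So all sets of size $\prec T$ are regular.

Now let $X$ have size $\preceq T$. It is cellular by Proposition \ref{allcell}, and we use induction on its construction. Rule (a) preserves regularity. In rule (b), either $X$ has size $\prec T$, or the cover is $T$-wide and the first paragraph applies. Hence $X$ is regular.

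Thus $h$ is fully faithful, with values in $\Fin(\cC_{<T})$. Its essential image contains the representables and the empty presheaf. It is closed under pushouts, by Lemma \ref{cylinder} and the first paragraph. So it is all of $\Fin(\cC_{<T})$.
\end{proof}

\begin{proof}[Proof of Proposition 2]
(1) A decomposition of a pushout of presheaves into two summands pulls back to its three terms, and exhibits each summand as a pushout of summands. Representables have no proper non-empty summands. By Proposition 1, $\cK_\Gamma$ is therefore closed under components.

Let $\Gamma\sub\Gamma'$ and $T=\max\Gamma'$. We get $\cK_\Gamma\sub\cK_{\Gamma'}$ by induction on $|\Gamma'|$. If $T\in\Gamma$, compare the generators. If not, then $\cK_\Gamma\sub\cK_{\Gamma'\setminus\{T\}}$, and every object of the latter is a finite coproduct of generators of $\cK_{\Gamma'}$.

By induction on its construction, every cellular set $X$ lies in some $\cK_\Gamma$, with all scales in $\Gamma$ at most the size of $X$. Indeed, in rule (b), take the scales needed for the sets $X_I$ together with that of $X$.

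(2) By Lemma \ref{cylinder}, every pushout in $\cK_{\le T}$ comes from a $T$-wide closed cover. Such a cover remains $T$-wide in $\cR'$. The empty set is also preserved.

(3) Both assertions hold for the empty set and for singletons, and they are preserved by rule (a). They are preserved by rule (b), by Lemma \ref{excision} with $K=\pt$, applied in $\cR$ and in $\cR'$.
\end{proof}

\subsection{Sets that are not closed}\label{nonclosed}

For a finite simplicial complex $M$ and $a>0$, the \emph{cone} on $M$ is
$$C_a(M)=\textstyle\bigcup_{0<t\le a}|M|_t.$$
It does not contain the origin. The maps $x\mapsto\min(x,t)$, $t>0$, show that the inclusions $C_{a'}(M)\sub C_a(M)$ are homotopy equivalences, so we often omit $a$.

\begin{lemma}\label{singcone}
The tautological map $M\to\Sing C(M)$ is a weak equivalence.
\end{lemma}

\begin{proof}
If $M$ is a simplex, then $x\mapsto\nu_a(x+(r,0,\dots,0))$, $r\in[0,a]$, contracts $C_a(M)$. So it suffices to see that $M\mapsto\Sing C_a(M)$ takes unions of subcomplexes to homotopy pushouts. By \eqref{exp} and Lemma \ref{duration}, $M\mapsto|M|_b$ takes unions to pushouts in $\cK_{\le b}$, and $\Sing$ preserves these by Proposition 1. The set $\bigcup_{b\le t\le a}|M|_t$ deforms onto $|M|_b$ through the maps $\nu_t$. Every closed bounded subset of $C_a(M)$ lies in such a set. Pass to the direct limit as $b\to0$.
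\end{proof}

For the next two lemmas, assume that $\cR$ is linear.

\begin{lemma}\label{cones}
The functor $\Sing$ is an equivalence from the full subcategory of cones to $\cS_1$. Moreover, Lemma \ref{excision} holds at every scale when $K$ is a connected cone.
\end{lemma}

\begin{proof}
Let $\cR'$ be the elementary extension generated by a positive infinitesimal $\ve$, and let $Y$ be a bounded set definable in $\cR$. An $\cR'$-definable map $|M|_\ve\times\Delta^n_\Sigma\to Y(R')$, for $\Sigma\sub R_{>0}$, is the same as the germ at $t=0$ of an $\cR$-definable family of maps $|M|_t\times\Delta^n_\Sigma\to Y$. Such a family is jointly continuous for small $t>0$ \cite[Chapter 6, (2.4)]{vdd}. Hence $\Map_T(|M|_\ve,Y(R'))$ is the direct limit of the $\Map_T(C_a(M),Y)$ as $a\to0$. Taking $T$ large and applying Lemma \ref{duration} in both structures, we obtain
\begin{equation}\label{germ}
\Map(C(M),Y)\simeq\Map(|M|_\ve,Y(R')),
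\end{equation}
naturally in $Y$ and in inclusions of complexes.

We have $\ve\prec T$ for every positive $T\in R$. Indeed, by Lemma \ref{onevar} with $O=\{0\}$, a map $[0,\ve]\to[0,T]$ is piecewise affine with slopes definable in $\cR$, so its image has infinitesimal size. The second assertion now follows from \eqref{germ} and Lemma \ref{excision} in $\cR'$.

Let $Y$ be a cone. Then $Y(R')$ is equivalent to a set of size $\preceq\ve$. By \eqref{germ}, Lemma \ref{duration} and \eqref{exp}, the functor $M\mapsto\Map(C(M),Y)$ takes unions to homotopy pullbacks. By Lemma \ref{singcone}, so does $M\mapsto\Map(\Sing C(M),\Sing Y)$. The comparison map between them is an equivalence when $M$ is empty or a simplex, and hence always. So $\Sing$ is fully faithful on cones, and Lemma \ref{singcone} identifies its image.
\end{proof}

\begin{lemma}\label{local}
Let $X$ be $0$-flat on $P$, with walls that all vanish at a point $p\in P\setminus X$. Then $Y=X\cap P$ is homotopy equivalent to a cone.
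\end{lemma}

\begin{proof}
Assume $p=0$. By Lemma \ref{rho}, the inclusions between the sets $Y\cap B(0,r)$, $r>0$, are homotopy equivalences. The germs at $0$ of definable additive functions form an ordered division ring $\Lambda$. By Lemma \ref{terms} with $O=\{0\}$ and induction on terms, $Y$ agrees near $0$ with a union of faces of a central hyperplane arrangement over $\Lambda$. Include the coordinate hyperplanes in it. Let $V$ be the poset of its non-zero faces, and $V_0$ the set of those that lie in $Y$ near $0$.

Choose a vector $e_v\in\Lambda^n$ in each face $v$. These span the barycentric subdivision of the fan. So, near $0$, the map $x\mapsto\sum e_vx_v$ is a homeomorphism from $\{x\in R^V_{\ge0}:\supp x\text{ is a chain}\}$ to $R^n$. It identifies the germ of $Y$ with that of
$$U_a=\{x:\supp x\text{ is a non-empty chain with maximum in }V_0,\ \textstyle\sum x_v\le a\}.$$
The inclusions between the $U_a$ are homotopy equivalences, by the maps $\min(x,t)$. The two systems of neighbourhoods are interleaved, so $Y\simeq U_a$. Finally, apply $\min(-,t)$ only to the coordinates outside $V_0$, and let $t$ decrease to $0$. This deforms $U_a$ onto the cone on the order complex of $V_0$.
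\end{proof}

\begin{proof}[Proof of Theorem C]
In Definition \ref{cellular}, allow all bounded definable sets and, if $\cR$ is linear, declare cones to be cellular. The proof of Proposition \ref{allcell} used closedness only in Case I of the Claim. That case occurs only for linear $\cR$, and is now covered by Lemma \ref{local} when $p\notin X$. So every bounded definable set is cellular. The proof of Proposition 2(3) then applies, with Lemma \ref{singcone} for the cones.

Suppose that $\cR$ is not linear. By Lemmas \ref{descent}, \ref{duration} and \ref{cylinder}, $\cK_{\le T}$ is closed under finite colimits in the category $\cB_{\le T}$ of bounded sets of size $\preceq T$. By induction on its construction, every set of size $\preceq T$ is equivalent to an object of $\cK_{\le T}$.

Suppose that $\cR$ is linear. Let $\cC'_{<T}$ consist of the connected bounded sets of size $\prec T$ and the connected cones. By Lemma \ref{cones}, the proof of Proposition 1 gives $\cB_{\le T}\simeq\Fin(\cC'_{<T})$. Define $\cB_\Gamma$ by the recursion that defines $\cK_\Gamma$, but let $\cB_\emptyset$ consist of the cones. The proofs of Proposition 2(1) and Theorem A apply unchanged, starting from $\cB_\emptyset\simeq\cS_1$.
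\end{proof}

\subsection{Discs that are not contractible}

\begin{example}\label{discs}
Let $0<s\prec T$ and $n\ge1$. Make a small hole in a large sphere:
$$D_n=\partial[-T,T]^{n+2}\setminus\big((-s,s)^{n+1}\times\{T\}\big).$$
This set is defined in the ordered group $\Q s+\Q T$, which has both $\cR$ and a real closed field as extensions. Over the field, $D_n$ is a disc. So $\Sing D_n$ is contractible, by Proposition 2(3).

Cover $D_n$ by its part $A$ in the top facet and by $B=D_n\setminus((-T/2,T/2)^{n+1}\times\{T\})$. This closed cover is $T$-wide. Truncating coordinates deforms $A$ onto a copy of $S^n_s=\partial[-s,s]^{n+1}$. The sets $B$ and $A\cap B$ are defined in $\Q T$, so they lie in $\cK_{\{T\}}$ and give constant presheaves on $\cC_{<T}$. Their values are a point and $S^n$, both connected. Lemma \ref{excision}, together with Theorems A and B for $\Q s$, now gives
$$[S^m_s,D_n]\cong[S^m_s,S^n_s]\cong\pi_m(S^n)\qquad(m\ge1).$$
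Hence no $D_n$ is definably contractible, and no two are definably homotopy equivalent.

The same argument, with the cone on a circle in place of $S^1_s$, shows that the surface of a real cube, punctured at the centre of a facet, has no semi-linear contraction.
\end{example}

\begin{remark}\label{hl}
Let $k$ be an algebraically closed, non-trivially valued field. By \cite[Theorem 12.1.1]{hl}, the stable completion of a smooth projective $k$-variety deformation retracts onto a copy of a closed bounded set definable in the value group. The homotopies of \cite{hl} may have infinite duration, but a semi-linear homotopy between bounded sets is eventually constant. So Theorem A computes the $k$-definable homotopy classes of maps between such stable completions. If the value group has $r$ archimedean classes, they are the homotopy classes of maps between the corresponding objects of $\cS_r$.
\end{remark}

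\section{Appendix}

Here we prove Fact \ref{flat}. Fix an admissible ideal $O$. A \emph{slope} is a map $\lam$ on a symmetric interval about $0$ that is additive wherever this makes sense. By the monotonicity theorem, a slope is zero or strictly monotone. So two slopes with the same germ agree on their common domain. A slope extends to an interval twice as long, by $2\lam(x/2)$.

Suppose that $f$ is definable and locally affine on an open interval $J$. The germ at $0$ of $h\mapsto f(x+h)-f(x)$ is locally constant in $x$, hence constant. It follows that, for each $h$, the function $f(x+h)-f(x)$ is locally constant in $x$, hence constant. So $f(y)-f(x)=\lam(y-x)$ on $J$, for a slope $\lam$.

\begin{lemma}\label{onevar}
Let $f_u:[-M,M]\to[-M,M]$ be a definable family of functions. There are $s\in O$ and finitely many slopes $\lam_j$ with the following property. Uniformly definably in $u$, we can partition $[-M,M]$ into finitely many points and open intervals $J$, such that each $J$ satisfies one of:
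\begin{enumerate}
\item $J$ and $f_u(J)$ have size at most $s$;
\item for some $j$, $f_u(y)-f_u(x)=\lam_j(y-x)$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut at the discontinuities of $f_u$ and at the boundary of the set where $f_u$ is locally affine. By Lemma \ref{small}, it suffices to prove two statements:
\begin{enumerate}
\item[(i)] every $J$ on which $f_u$ is nowhere locally affine has length in $O$;
\item[(ii)] for some $s\in O$, only finitely many germs of slopes occur on the intervals $J$ of length greater than $s$.
\end{enumerate}
If $\cR$ is linear, both follow from Fact \ref{known}(1). So assume that there is $0<e\in O$.

(i) Suppose that the length of $J$ is not in $O$, and write $f=f_u$. Take a closed interval $J'$ of length not in $O$ with $J'+[0,e]\sub J$. By Lemma \ref{small}, the function $g(x,h)=f(x+h)-f(x)$ on $J'\times[0,e]$ is bounded by an element of $O$. By the same lemma, $g(-,h)$ can be strictly monotone only on intervals of length in $O$. So, for every $h$, it is constant on some interval. The set of $(x,h)$ at which $g(-,h)$ is locally constant thus has dimension $2$, and contains an open box $I\times H$. Fix $x\in I$. For $y\in x+H$ and small $d$, we get $f(y+d)-f(y)=f(x+d)-f(x)$. So $f$ is locally affine on $x+H$, a contradiction.

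(ii) By definable choice, the germs that occur are parametrized bijectively by a definable set $G$. For $\gamma\in G$, let $a(\gamma)$ be the supremum of the lengths of the intervals on which $\gamma$ occurs. Then $\gamma$ is the germ of a slope $\lam_\gamma$ on $(-a(\gamma),a(\gamma))$. Decompose $G$ into cells on which $a$ is continuous. By Lemma \ref{small}(1), it is enough to show that $a$ takes values in $O$ on every cell of positive dimension.

If it does not, there are $0<a_0\notin O$ and an injective definable curve $\gamma(\tau)$ in $G$ along which $a>a_0$. Shrinking its domain, we may assume that the domain has length in $O$ and that $\lam_{\gamma(\tau)}(a_0)$ is continuous and bounded in $\tau$. For $\tau\ne\tau'$, the slope $\lam_{\gamma(\tau)}-\lam_{\gamma(\tau')}$ is strictly monotone, and its value at $a_0$ lies in $O$ by Lemma \ref{small}(2). Hence $a_0\in O$, a contradiction.
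\end{proof}

A \emph{small function} is a definable function $R^k\to[-s,s]$ that vanishes outside $[-s,s]^k$, for some $s\in O$. A \emph{truncated slope} is a slope on an interval $[-a,a]$, extended by zero. A \emph{term} is a function built from coordinates and constants using $+$, $-$, small functions and truncated slopes.

\begin{lemma}\label{terms}
For every bounded definable function $f$ on $[-M,M]^n$, there are finitely many terms such that, at each point, $f$ agrees with one of them. Every bounded definable set is a Boolean combination of sets $\{\tau>0\}$, where $\tau$ is a term.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. After increasing $M$, apply Lemma \ref{onevar} to the functions $f_u=f(u,-)$. Let $c(u)$ range over the finitely many definable functions that give the points of the partition and the midpoints of its intervals.

On an interval of type (1), the function $v\mapsto f_u(c(u)+v)-f_u(c(u))$ has its graph in $[-s,s]^2$. Apply Fact \ref{known}(2) in the elementary extensions of $\cR$. By compactness and definable choice, this function is a restriction of $g(w(u),-)$, where $g$ is one of finitely many small functions and $w$ is definable with values in a power of $[-s,s]$. Therefore $f(u,x)$ always equals one of finitely many expressions
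$$f(u,c(u)),\qquad f(u,c(u))+g(w(u),x-c(u)),\qquad f(u,c(u))+\lam_j(x-c(u)).$$
The inductive hypothesis applies to $c(u)$, $w(u)$ and $f(u,c(u))$.

The second assertion follows by induction on $n$ and cell decomposition. Indeed, the base of a cell splits into definable sets on which the functions defining the cell are terms.
\end{proof}

\begin{proof}[Proof of Fact \ref{flat}]
Call a term $\tau$ \emph{tame} on a polytope $Q$ if there are walls on $Q$, elements $s,s_0\in O$, and a finite set $A$ of affine maps on $Q$, such that on each $s$-class we have $\tau=\ell+c$, for some $\ell\in A$ and some constant $c$ with $|c|\le s_0$.

Let $\tau$ be tame, $b\in R$ and $0\le s'\in O$. Add the walls $\ell-b$, for $\ell\in A$, and increase $s$ to at least $s_0+s'$. Then:
\begin{equation}\label{three}
\text{on each $s$-class, $\tau-b$ is constant, or always $>s'$, or always $<-s'$.}
\end{equation}
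In particular, $\{\tau>0\}$ is flat on $Q$. By Lemma \ref{terms}, it remains to show that, for every term $\tau$, every polytope has an $O$-wide cover by polytopes on which $\tau$ is tame. We use induction on $\tau$. Since $O$-wide covers compose, we may assume that its immediate subterms are tame on $Q$, with the same walls.

Coordinates, constants, sums and differences are clear. If $g$ is a small function, then \eqref{three} lets us arrange that $g(\tau_1,\dots,\tau_k)$ is constant on each class, so this term is tame. This includes slopes truncated at some $a\in O$.

Let $\lam$ be a slope truncated at $a\notin O$, and let $\tau$ be tame. By Lemma \ref{uniform}, we may pass to an $O$-wide cover and assume that each $\ell\in A$ satisfies one of $|\ell|\le3a$, $\ell\ge2a$, $\ell\le-2a$ on all of $Q$. By \eqref{three} for $b=\pm a$, we may assume that on each class either $|\tau|>a$ throughout or $|\tau|\le a$ throughout. In the first case, $\lam(\tau)=0$. In the second, $\tau=\ell+c$ with $|\ell|<2a$ on the class, so $|\ell|\le3a$ on $Q$. Let $\lam'$ be the slope on $[-4a,4a]$ with the same germ as $\lam$. Then $\lam(\tau)=\lam'\circ\ell+\lam'(c)$ on the class. Here $\lam'\circ\ell$ is affine on $Q$, and $|\lam'(c)|\le|\lam'(s_0)|\in O$. So $\lam(\tau)$ is tame.
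\end{proof}

\begin{thebibliography}{99}

\bibitem{bo} E. Baro and M. Otero, \emph{On o-minimal homotopy groups}, Q. J. Math. 61 (2010). Numbering as in arXiv:0810.0365.

\bibitem{bf} A. Berarducci and A. Fornasiero, \emph{O-minimal cohomology: finiteness and invariance results}, J. Math. Log. 9 (2009).

\bibitem{bj} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995.

\bibitem{dk} H. Delfs and M. Knebusch, \emph{Locally Semialgebraic Spaces}, Lecture Notes in Math. 1173, Springer, 1985.

\bibitem{dem} B. Dinis, M. Edmundo and M. Mamino, \emph{Fundamental group in o-minimal structures with definable Skolem functions}, arXiv:1807.09496.

\bibitem{vdd} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{ed} M. Edmundo, \emph{Structure theorems for o-minimal expansions of groups}, Ann. Pure Appl. Logic 102 (2000).

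\bibitem{eep1} M. Edmundo, P. Eleftheriou and L. Prelli, \emph{The universal covering map in o-minimal expansions of groups}, Topology Appl. 160 (2013).

\bibitem{eep2} M. Edmundo, P. Eleftheriou and L. Prelli, \emph{Coverings by open cells}, Arch. Math. Logic 53 (2014).

\bibitem{el-loc} P. Eleftheriou, \emph{Local analysis for semi-bounded groups}, Fund. Math. 216 (2012).

\bibitem{el} P. Eleftheriou, \emph{Semi-linear stars are contractible}, Fund. Math. 241 (2018).

\bibitem{elm} A. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{hl} E. Hrushovski and F. Loeser, \emph{Non-archimedean Tame Topology and Stably Dominated Types}, Ann. of Math. Stud. 192, Princeton, 2016.

\bibitem{lp} J. Loveys and Y. Peterzil, \emph{Linear o-minimal structures}, Israel J. Math. 81 (1993).

\bibitem{htt} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton, 2009.

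\bibitem{pet} Y. Peterzil, \emph{Returning to semi-bounded sets}, J. Symbolic Logic 74 (2009).

\bibitem{ps} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998).

\bibitem{seg} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).

\bibitem{val} G. Valette, \emph{Vanishing homology}, Selecta Math. 16 (2010).

\bibitem{ww} D. Walkup and R. Wets, \emph{A Lipschitzian characterization of convex polyhedra}, Proc. Amer. Math. Soc. 23 (1969).

\end{thebibliography}

\end{document}
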